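\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{The largest eigenvalue gaps in random matrix ensembles\\ with orthogonal and unitary-symplectic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit law of the largest spacing in the bulk of a random matrix spectrum is known for unitary symmetry, where the eigenvalues form a determinantal process. We determine it for orthogonal and unitary-symplectic symmetry. The probability that several intervals are empty is a Pfaffian of a moment matrix, and a Schur complement reduces it to a Fredholm determinant of unitary type times a determinant indexed by the endpoints. This shows that exceptionally large gaps occur independently. For the Gaussian ensembles, and for all regular real analytic one-cut potentials, their number is asymptotically Poisson distributed and the largest one obeys a Gumbel law. All constants are explicit. They include a shift by a fixed fraction of the mean spacing which has no counterpart in the unitary class.
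\end{abstract}

\section{Introduction}\label{sec1}

Level spacings are the most widely used random matrix observable. They serve to analyze spectra of nuclei, of disordered conductors and of chaotic quantum systems \cite{GMW,Mehta}. Time reversal invariant systems belong to the orthogonal or to the unitary-symplectic class, with Dyson index $\beta=1$ or $\beta=4$. The law of a typical spacing has long been known in all classes. One may also ask for the smallest and the largest among all spacings, a question raised for the unitary group in Ref.~\cite{Dia}.

The smallest spacings are understood for $\beta=2$ \cite{BB} and for the Gaussian orthogonal ensemble (GOE) \cite{FTW}. The results on the largest spacings concern $\beta=2$. Ben Arous and Bourgade \cite{BB} found their size for the circular and the Gaussian unitary ensemble (GUE). Feng and Wei \cite{FW} proved that the fluctuations are of Gumbel type, and Charlier \cite{Cha} extended this to unitary invariant ensembles with non-Gaussian potentials. There are comparison theorems which reduce the question for Wigner matrices to the Gaussian ensemble of the same symmetry \cite{LLM,Bou}. For real symmetric matrices they leave the answer open since, to our knowledge, the law of the largest gap has not been determined for the GOE, nor for the Gaussian symplectic ensemble (GSE).

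Two difficulties arise. A record gap sits at a prescribed place with probability about $1/N$, which is smaller than the error terms in the usual convergence of the correlation kernels. Moreover, the proofs for $\beta=2$ use the negative correlation of determinantal processes, and this tool is not available for Pfaffian ones.

We overcome both with an algebraic reduction which resembles the approach of Kieburg and Guhr \cite{KG}. They write averages of ratios of characteristic polynomials, for $\beta=1$ and $\beta=4$ at once, as the Pfaffian of a bordered moment matrix. The weight and the polynomial basis are arbitrary. Eliminating the large block leaves an expression whose size is the number of external variables, and no skew-orthogonal polynomials are needed. Here the analogue of the characteristic polynomials is the indicator function of a union of gaps. The endpoints of the gaps then correspond to the external variables. The exact formula we obtain is a variant of the finite rank reductions of Tracy and Widom \cite{TW96,TW98,Wid}. What is new here is that it controls several gaps of length $\sqrt{\log N}$ mean spacings with a small \emph{relative} error. The observation that errors of order $N^{-c}$ are harmless on this scale goes back to the unitary case \cite{FW}.

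Section~\ref{sec2} explains the reduction for Hermitian self-dual matrices. In Sec.~\ref{sec3} we prove the factorization of the gap probabilities and the Poisson law for both Gaussian ensembles. Non-Gaussian potentials and the Gumbel law are the subject of Sec.~\ref{sec4}, and Sec.~\ref{sec5} contains some remarks. The analytic estimates are derived in Appendix~\ref{app}.

\section{Outline}\label{sec2}

Let $\lambda_1<\dots<\lambda_N$ have the joint density proportional to
\begin{equation}\label{jpdf}
 \prod_{a<b}|\lambda_a-\lambda_b|^\beta\prod_{a=1}^N\exp\Big[-\frac{\beta N}{2}V(\lambda_a)\Big],\qquad \beta\in\{1,4\},
\end{equation}
and put $\lambda_{N+1}=+\infty$. Up to Sec.~\ref{sec4} we take $V(\lambda)=\lambda^2/2$. The limiting level density and the unfolded variable are
\begin{equation}
 \rho(\lambda)=\frac{\sqrt{4-\lambda^2}}{2\pi},\qquad u(\lambda)=N\int_{-2}^\lambda\rho(\lambda')\,d\lambda' .
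\end{equation}
We write $\EE_N(\Omega)$ for the probability that the set $\Omega$ contains no eigenvalue. Throughout, $\Omega$ is a union of $k$ bounded intervals with disjoint closures, and we keep its name under changes of variables. Its indicator function is $\chi$. For an endpoint $z\in\partial\Omega$ we set $\sigma_z=+1$ if $z$ is a right endpoint and $\sigma_z=-1$ otherwise.

Let $\varphi_0,\varphi_1,\dots$ be the orthonormal Hermite functions, which are polynomials times $e^{-x^2/2}$. We denote by $\HH_m$ the span of $\varphi_0,\dots,\varphi_{m-1}$ and by $K(x,y)=\sum_{j<m}\varphi_j(x)\varphi_j(y)$ the kernel of the projection onto $\HH_m$.

Consider $\beta=4$ and put $x=\sqrt N\lambda$, $m=2N$ and $\VV=\HH_m$. The density~\eqref{jpdf} is proportional to the confluent Vandermonde determinant $\det[\varphi_j(x_a),\varphi_j'(x_a)]$. De Bruijn's theorem \cite{Bru} gives
\begin{equation}\label{pf}
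 \EE_N(\Omega)=\frac{\Pf M_\Omega}{\Pf M_\emptyset},
\end{equation}
where $M_\Omega$ is the matrix of the skew form $\frac12\int(1-\chi)(F'G-FG')$ in an arbitrary basis $F_1,F_2,\dots$ of $\VV$. An integration by parts yields
\begin{equation}\label{form}
 M_\Omega(F,G)=M_\emptyset(F,G)-\int_\Omega F'G+\sum_{z\in\partial\Omega}\sigma_z\,G(z)\,L_z(F)
\end{equation}
with
\begin{equation}\label{L4}
 M_\emptyset(F,G)=\int F'G,\qquad L_z(F)=\tfrac12F(z)\qquad(\beta=4).
\end{equation}

The matrix $M_\emptyset$ is invertible because its Pfaffian is proportional to the normalization integral. Its inverse defines
\begin{equation}\label{T}
 T(x,y)=\sum_{a,b}F_a(x)\,(M_\emptyset^{-1})_{ab}\,F_b(y),\qquad S(x,y)=\partial_yT(x,y).
\end{equation}
Up to the weight and a constant, $T$ is the kernel that appears in Ref.~\cite{KG} as $x-y$ times an average of two characteristic polynomials. It is antisymmetric, and
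\begin{equation}\label{repr}
 M_\emptyset\big(T(x,\cdot),G\big)=G(x)\qquad\text{for all }G\in\VV .
\end{equation}
We put $w_z(x)=\sigma_zL_z(T(x,\cdot))$, and we write $S_\Omega$ for the operator with kernel $S$ on $L^2(\Omega)$. Squaring Eq.~\eqref{pf}, inserting Eq.~\eqref{form} and using $\det(1+AB)=\det(1+BA)$, we obtain the bordered determinant
\begin{equation}
 \EE_N(\Omega)^2=\det\left[\begin{array}{c|c} 1-S_\Omega & w_{z'}(x)\\ \hline -S(z,y) & \delta_{zz'}+w_{z'}(z)\end{array}\right]
\end{equation}
on $L^2(\Omega)\oplus\mathbb R^{2k}$. Whenever $1-S_\Omega$ is invertible, the Schur complement gives
\begin{align}
 \EE_N(\Omega)^2&=\det(1-S_\Omega)\,\det\big[\delta_{zz'}+W_{z'}(z)\big]_{z,z'\in\partial\Omega},\label{schur}\\
 W_z(x)&=w_z(x)+\int_\Omega S(x,y)\,\big[(1-S_\Omega)^{-1}w_z\big](y)\,dy.\label{W}
\end{align}

This formula separates the scales of the problem. For gaps of $L=\sqrt{\log N}$ mean spacings, the first factor is close to a GUE gap probability. It contains the whole decay $e^{-cL^2}=N^{-c}$, and it satisfies the negative correlation inequality. The second factor has the fixed size $2k$, and its entries will turn out to be at most $e^{CL}=N^{o(1)}$. Hence an absolute error $N^{-1/2}$ in the kernel $T$ and its derivative causes only a relative error $N^{-1/2+o(1)}$ in the probability. We show next that real symmetric matrices obey Eq.~\eqref{form} as well, so that one proof covers both classes.

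\section{Main result}\label{sec3}

We first state the facts that we quote. Let $E_\beta(s)$ be the limit of $\EE_N(I)$ for an interval $I$ of fixed unfolded length $s$ at the center of the spectrum. Put
\begin{equation}
 \sinc r=\frac{\sin\pi r}{\pi r},\qquad \ell=\sqrt\beta\,s,\qquad t=\frac{\pi\ell}{2}.
\end{equation}
Let $D(\ell)=D_+D_-$ be the Fredholm determinant $\det(1-\sinc)$ of the kernel $\sinc(x-y)$ on an interval of length $\ell$, split into its even and odd parts. Then $E_1=D_+$ and $E_4=(D_++D_-)/2$, see Ref.~\cite{Mehta}. Ehrhardt \cite{Ehr} proved Dyson's formula
\begin{equation}
 \log D_\pm=-\frac{t^2}{4}\mp\frac t2-\frac18\log t+\Big(\frac1{24}\pm\frac14\Big)\log2+\frac32\zeta'(-1)+o(1),\qquad t\to\infty .
\end{equation}
Consequently
\begin{equation}\label{dyson}
 E_\beta(s)=(1+o(1))\,c_\beta\,t^{-1/8}\exp\Big[-\frac{t^2}4-\frac{\vartheta_\beta t}{2}\Big]
\end{equation}
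with
\begin{equation}
 \vartheta_1=1,\quad \vartheta_4=-1,\quad c_1=2^{7/24}e^{3\zeta'(-1)/2},\quad c_4=2^{-29/24}e^{3\zeta'(-1)/2}.
\end{equation}
Since $E_\beta$ and $D$ are decreasing, it also follows that
\begin{equation}\label{ratio}
 \Big|\log\frac{E_\beta(s)^2}{D(\ell)}\Big|\le C(1+s)\qquad\text{for all }s\ge0 .
\end{equation}

\begin{theorem}\label{th1}
Fix $\beta\in\{1,4\}$, $k\ge1$, $A>0$ and a compact interval $J\subset(-2,2)$. Let $I_1,\dots,I_k\subset J$ be intervals with disjoint closures and unfolded lengths $s_j\le A\sqrt{\log N}$, and let $\Omega$ be their union. There is a constant $C=C(k,A,J)$ such that, for all large $N$,
\begin{equation}\label{upper}
 \EE_N(\Omega)\le e^{C\sqrt{\log N}}\prod_{j=1}^kE_\beta(s_j).
\end{equation}
If the unfolded distances between the intervals are at least $\sqrt N$, then
\begin{equation}\label{factor}
 \EE_N(\Omega)=\Big(1+O\big(N^{-1/2}e^{C\sqrt{\log N}}\big)\Big)\prod_{j=1}^kE_\beta(s_j).
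\end{equation}
\end{theorem}

\begin{proof}
We write $L=\sqrt{\log N}$ and $\delta=N^{-1/2}e^{CL}$. The constant $C$ may change from line to line.

\emph{The real case.} For $\beta=1$ we put $x=\sqrt{N/2}\,\lambda$ and $m=N-1$. We define
\[
 \varepsilon_z(x)=\tfrac12\sgn(x-z),\qquad(\varepsilon f)(x)=\tfrac12\int\sgn(x-y)f(y)\,dy .
\]
Let $\VV$ consist of the functions $F=\varepsilon f+\alpha_F$ with $f\in\HH_N$. Here $\alpha_F$ is an arbitrary constant for odd $N$, and $\alpha_F=0$ for even $N$. Note that $F'=f$. On ordered eigenvalues the density is proportional to $\det[\varphi_j(x_a)]$. De Bruijn's theorem therefore gives Eq.~\eqref{pf} with
\begin{equation}
 M_\Omega(F,G)=\int(1-\chi)F'\,\varepsilon[(1-\chi)G']+\alpha_G\int(1-\chi)F'-\alpha_F\int(1-\chi)G' .
\end{equation}
The last two terms are the additional row and column needed for odd $N$. We insert the elementary identities
\[
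 \varepsilon[\chi G']=\chi G+\sum_z\sigma_zG(z)\varepsilon_z,\qquad \int F'\varepsilon_z=\alpha_F-F(z),\qquad\int\chi G'=\sum_z\sigma_zG(z).
\]
The result is again Eq.~\eqref{form}, now with
\begin{equation}\label{L1}
 M_\emptyset(F,G)=\int F'G-\alpha_F\int G',\qquad L_z(F)=F(z)+\int_\Omega F'\varepsilon_z\qquad(\beta=1).
\end{equation}
Thus Eqs.~\eqref{T}--\eqref{W} hold for both values of $\beta$.

\emph{Estimates.} We use the variable $U(x)=\sqrt\beta\,u(\lambda)$. In it the interval $I_j$ has length $\ell_j=\sqrt\beta s_j$, and the kernels become $\widehat K(x,y)=K(x,y)/U'(y)$ and $\widehat S(x,y)=S(x,y)/U'(y)$. In Appendix~\ref{app1} we show that, uniformly for $x$ and $y$ in the image of $J$ and with $r=U(y)-U(x)$,
\begin{equation}\label{kern}
 \widehat K,\ \widehat S=\sinc r+O(N^{-1/2}),\qquad T(x,y)=\int_0^r\sinc v\,dv+O(N^{-1/2}).
\end{equation}
In Appendix~\ref{app2} we prove that
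\begin{equation}\label{res}
 \|(1-\widehat K_\Omega)^{-1}\|\le e^{CL}
\end{equation}
on $L^2(\Omega,dU)$, whatever the distances between the intervals are.

We also need a perturbation bound. Let $X$ and $X'$ be trace class operators on $L^2(\Omega,dU)$ whose kernels are continuous, are $O(1)$, and differ by $O(N^{-1/2})$. If $\|(1-X)^{-1}\|\le e^{CL}$, then
\begin{equation}\label{pert}
 \|(1-X')^{-1}-(1-X)^{-1}\|=O(\delta),\qquad\frac{\det(1-X')}{\det(1-X)}=1+O(\delta).
\end{equation}
Indeed, $B=(1-X)^{-1}(X'-X)$ has Hilbert--Schmidt norm $O(\delta)$, and $1-X'=(1-X)(1-B)$. This gives the first claim and $\log\det(1-B)=-\tr B+O(\delta^2)$. In
\[
 \tr B=\tr(X'-X)+\tr\big[X(1-X)^{-1}(X'-X)\big]
\]
the first term is an integral over the diagonal, and the second is bounded by Hilbert--Schmidt norms. Both are $O(\delta)$.

\emph{The upper bound.} By Eqs.~\eqref{kern}--\eqref{pert}, the operator $1-\widehat S_\Omega$ is invertible and its inverse has norm at most $e^{CL}$. Further, $w_z=O(L)$ on $\overline\Omega$. Hence the $2k\times2k$ determinant in Eq.~\eqref{schur} is at most $e^{CL}$ in modulus. The operator $1-K_\Omega$ is positive definite, so Fischer's inequality and Eq.~\eqref{pert} give
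\begin{equation}
 \det(1-S_\Omega)\le2\det(1-K_\Omega)\le2\prod_j\det(1-K_{I_j})\le2^{k+1}\prod_jD(\ell_j).
\end{equation}
Together with Eq.~\eqref{ratio} this proves Eq.~\eqref{upper}.

\emph{The factorization.} Now let the intervals be separated, and number them from left to right. We define reference kernels on $\overline{I_i}\times\overline{I_j}$ by
\begin{equation}
 S^0=\sinc r,\quad T^0=\int_0^r\sinc v\,dv\quad(i=j),\qquad S^0=0,\quad T^0=\tfrac12\sgn(j-i)\quad(i\ne j).
\end{equation}
They differ from $\widehat S$ and $T$ by $O(N^{-1/2})$. Let $w^0_z$ and $W^0_z$ be formed from them as before, that is,
\[
 w_z^0(x)=\tfrac12\sigma_zT^0(x,z)\quad(\beta=4),\qquad
 w_z^0(x)=\sigma_z\Big[T^0(x,z)+\int_\Omega S^0(x,y)\varepsilon_z(y)\,dU(y)\Big]\quad(\beta=1).
\]
Equations~\eqref{schur} and \eqref{pert} yield
\begin{equation}\label{almost}
 \EE_N(\Omega)^2=(1+O(\delta))\prod_jD(\ell_j)\,\Big(\det\big[\delta_{zz'}+W^0_{z'}(z)\big]+O(\delta)\Big).
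\end{equation}

The matrix in this formula consists of $2\times2$ blocks, and its off-diagonal blocks are not small. We claim that they drop out of the determinant. The $j$th diagonal block depends on $\ell_j$ only, and we call its determinant $d(\ell_j)$. The reflection of $I_j$ about its midpoint, in the variable $U$, reverses the signs of $\sigma_z$, $T^0$ and $\varepsilon_z$. So this block commutes with the exchange of the two endpoints, and $(1,1)$ and $(-1,1)$ are eigenvectors of it.

For $x\in\overline{I_i}$ and $z'\in\partial I_j$ with $j\neq i$ we have $w^0_{z'}(x)=\sigma_{z'}\sgn(j-i)\,h_i(x)$, where
\[
 h_i=\frac14\quad(\beta=4),\qquad h_i(x)=\frac12\Big[1-\int_{I_i}S^0(x,y)\,dU(y)\Big]\quad(\beta=1).
\]
The function $h_i$ is even under the reflection of $I_i$. Since $S^0$ is block diagonal and commutes with this reflection, $W^0_{z'}$ equals $\sigma_{z'}$ times an even function on $\overline{I_i}$. The block $(i,j)$ is therefore a multiple of $(1,1)^T(-1,1)$. It annihilates $(1,1)$, and it maps $(-1,1)$ to a multiple of $(1,1)$. In the basis formed by the $k$ even vectors followed by the $k$ odd ones, the whole matrix is triangular. Its determinant is $\prod_jd(\ell_j)$.

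To identify $d$, we take $k=1$, keep $\ell$ fixed and let $N\to\infty$ in Eq.~\eqref{almost}. This gives $d(\ell)=E_\beta(s)^2/D(\ell)$. By Eq.~\eqref{ratio} we have $\prod_jd(\ell_j)\ge e^{-CL}$. The additive error in Eq.~\eqref{almost} is thus a relative error $O(\delta)$, and Eq.~\eqref{factor} follows.
\end{proof}

We turn to the number of large spacings. The threshold is allowed to depend on the position, because the level density does. We put
\begin{equation}
 p_\beta(s)=\frac{\beta\pi^2}{8}\,s\,E_\beta(s).
\end{equation}

\begin{theorem}\label{th2}
Let $I$ be an interval which may depend on $N$, stays in a compact subset of $(-2,2)$ and has length bounded from below. Let $s_N$ be functions on $I$ which satisfy, for a fixed $A$,
\begin{equation}\label{thr}
 A^{-1}\sqrt{\log N}\le s_N\le A\sqrt{\log N},\qquad|s_N(\lambda)-s_N(\lambda')|\le A|\lambda-\lambda'|\log N .
\end{equation}
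Suppose that
\begin{equation}\label{mu}
 N\int_I\rho(\lambda)\,p_\beta(s_N(\lambda))\,d\lambda\longrightarrow\mu<\infty .
\end{equation}
Then, for $\beta\in\{1,4\}$, the number
\begin{equation}
 X_N=\#\big\{a:\ \lambda_a\in I,\ N\rho(\lambda_a)(\lambda_{a+1}-\lambda_a)>s_N(\lambda_a)\big\}
\end{equation}
converges in distribution to a Poisson variable with mean $\mu$.
\end{theorem}

\begin{proof}
We start with two preparations. First, if $s\to\infty$ and $s\eta\to0$ with $\eta>0$, then
\begin{equation}\label{deriv}
 E_\beta(s)-E_\beta(s+\eta)=(1+o(1))\,\eta\,p_\beta(s).
\end{equation}
The left hand side is the limiting probability that $(-\eta,0]$ is occupied while $(0,s]$ is empty. It decreases in $s$, so $E_\beta$ is convex. For fixed $h>0$, the slope of $E_\beta$ on $[s,s+\eta]$ lies between its slopes on $[s-h/s,s]$ and on $[s+\eta,s+\eta+h/s]$. By Eq.~\eqref{dyson}, a shift of $s$ by $h/s$ multiplies $E_\beta$ by $\exp(-\beta\pi^2h/8)+o(1)$. Letting $s\to\infty$ and then $h\to0$ gives Eq.~\eqref{deriv}.

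Second, $s_N$ varies by $O(1/\log N)$ on an interval of length $(\log N)^{-2}$. There $p_\beta(s_N)$ varies by a factor $1+o(1)$. Hence Eq.~\eqref{mu} implies
\begin{equation}\label{small}
 \sup_I\,p_\beta(s_N)\le CN^{-1}(\log N)^2 ,
\end{equation}
and the same bound holds for $E_\beta(s_N)$.

We divide $u(I)$ into cells $C_n=(u_n-\eta,u_n]$ of equal length $\eta$, with $1/2\le\eta\log N\le1$. Let $s_n$ be the value of $s_N$ at the point with unfolded coordinate $u_n$, and put $s_n^\pm=s_n\pm2\eta$. Let $A_n^\pm$ be the event that $C_n$ contains an unfolded eigenvalue and that $J_n^\pm=(u_n,u_n+s_n^\pm]$ contains none. Let $X^\pm$ be the number of events $A_n^\pm$ which occur.

The threshold varies by $O(1/N)$ within a cell. For an interval of unfolded length $O(\sqrt{\log N})$, this length differs from $N\rho$ times the original length by $O(N^{-1}\log N)$. Both errors are much smaller than $\eta$. Therefore $X^+\le X_N\le X^-$ for large $N$. It suffices to show that, for either sign, the $k$th factorial moment
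\begin{equation}
 \sum_{n_1,\dots,n_k\ \mathrm{distinct}}\mathbb P\big(A^\pm_{n_1}\cap\dots\cap A^\pm_{n_k}\big)
\end{equation}
tends to $\mu^k$.

Call a tuple close if two of the points $u_{n_j}$ are less than $2\sqrt N$ apart. There are at most $N^{k-1/2+o(1)}$ close tuples. If $A_n^\pm$ and $A_{n'}^\pm$ both occur and $n<n'$, then the eigenvalue in $C_{n'}$ lies to the right of $J_n^\pm$. So a tuple contributes only if its intervals $J^\pm_{n_j}$ have disjoint closures. By Eqs.~\eqref{upper} and \eqref{small} its contribution is at most $N^{-k+o(1)}$. The close tuples are thus negligible.

For the other tuples we write the indicator of $A_n^\pm$ as the indicator that $J_n^\pm$ is empty minus the indicator that $C_n\cup J_n^\pm$ is empty. We expand the product and apply Eq.~\eqref{factor} to each of the $2^k$ terms. This gives
\begin{equation}
 \mathbb P\big(A^\pm_{n_1}\cap\dots\cap A^\pm_{n_k}\big)=\prod_{j=1}^k\big[E_\beta(s^\pm_{n_j})-E_\beta(s^\pm_{n_j}+\eta)\big]+O\big(N^{-k-1/2+o(1)}\big).
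\end{equation}
There are $N^{k+o(1)}$ tuples, so the errors sum to $o(1)$. In the sum of the products we may restore the close tuples and those with repeated indices, again by Eq.~\eqref{small}. By Eq.~\eqref{deriv} the result is $(1+o(1))[\sum_n\eta\,p_\beta(s_n)]^k+o(1)$. The sum in brackets equals $1+o(1)$ times the left hand side of Eq.~\eqref{mu}, which completes the proof.
\end{proof}

\section{Applications}\label{sec4}

We remove the restriction to Gaussian weights in Sec.~\ref{sec4.1} and derive the law of the largest gaps in Sec.~\ref{sec4.2}.

\subsection{Invariant ensembles with other potentials}\label{sec4.1}

Let $V$ in Eq.~\eqref{jpdf} be real analytic with $V(\lambda)/\log|\lambda|\to\infty$. We call $V$ a regular one-cut potential if the equilibrium density $\rho_V$ is supported on one interval, is positive in its interior and vanishes like a square root at both ends, and if the effective potential attains its minimum only on the support.

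Let $\Phi$ be the increasing map which carries $\rho$ to $\rho_V$. We use the following consequence of the approximate transport theorem of Bekerman, Figalli and Guionnet \cite[Theorem~1.4]{BFG}, whose error bounds are stronger than those displayed. The ordered eigenvalues $\lambda_a'$ for the potential $V$ can be coupled to the Gaussian ones in such a way that, with probability tending to one, for all $a$ and $b$,
\begin{equation}\label{coupling}
 \lambda_a'=\Phi(\lambda_a)+\xi_a+O(N^{-4/3}),\qquad|\xi_a|\le N^{-1/2},\qquad|\xi_a-\xi_b|\le N^{-1/3}|\lambda_a-\lambda_b| .
\end{equation}

\begin{corollary}\label{cor1}
Theorem~\ref{th2} holds for every regular one-cut potential, with $\rho$ replaced by $\rho_V$ and $(-2,2)$ replaced by the interior of its support.
\end{corollary}

\begin{proof}
Equation~\eqref{upper} with $k=1$ and large $A$, together with a union bound, shows that all Gaussian gaps in a compact part of the bulk are $O(N^{-1}\log N)$ with probability tending to one. Since $\rho_V(\Phi)\Phi'=\rho$, Eq.~\eqref{coupling} then gives
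\[
 N\rho_V(\lambda'_a)(\lambda'_{a+1}-\lambda'_a)=N\rho(\lambda_a)(\lambda_{a+1}-\lambda_a)+O(N^{-1/3}\log N).
\]
We extend $s_N$ by constants outside $I$. Then $s_N(\lambda_a')=s_N(\Phi(\lambda_a))+O(N^{-1/2}\log N)$. The count for $V$ is therefore squeezed between two Gaussian counts. These have the thresholds $s_N\circ\Phi\pm1/\log N$, and their intervals are $\Phi^{-1}(I)$ shortened or lengthened by $CN^{-1/2}$. By Eqs.~\eqref{dyson} and \eqref{small}, both satisfy Eq.~\eqref{mu} with the same $\mu$.
\end{proof}

\subsection{The largest gaps}\label{sec4.2}

Let $V$ be a regular one-cut potential, and let $I$ be a fixed compact interval of positive length in the interior of the support. We denote by $g_r$ the $r$th largest of the spacings $\lambda_{a+1}-\lambda_a$ with $\lambda_a\in I$, and we put $\rho_I=\min_I\rho_V$. The density is analytic and not constant on $I$. So there are a positive integer $q$ and a number $\Lambda>0$ such that
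\begin{equation}\label{flat}
 \big|\{\lambda\in I:\ \rho_V(\lambda)\le(1+h)\rho_I\}\big|=(1+o(1))\,\Lambda h^{1/q},\qquad h\to0 .
\end{equation}

\begin{corollary}\label{cor2}
Let $\beta\in\{1,4\}$, and define $\tau_r$ by
\begin{equation}\label{gumbel}
 \frac{\sqrt\beta\,\pi}{2}N\rho_I\,g_r=2\sqrt{\log N}-\vartheta_\beta+\frac{\big(\frac7{16}-\frac1q\big)\log\log N+\log B+\tau_r}{\sqrt{\log N}},
\end{equation}
where
\begin{equation}
 B=2^{-9/8-1/q}\,e^{1/4}\sqrt\beta\,\pi\,c_\beta\,\rho_I\,\Lambda\,\Gamma(1+1/q).
\end{equation}
Then, for every fixed $r\ge1$ and every real $\tau$,
\begin{equation}
 \lim_{N\to\infty}\mathbb P(\tau_r\le\tau)=\exp(-e^{-\tau})\sum_{j=0}^{r-1}\frac{e^{-j\tau}}{j!}.
\end{equation}
In particular, $\tau_1$ converges to a standard Gumbel variable.
\end{corollary}

\begin{proof}
Let $t$ be the right hand side of Eq.~\eqref{gumbel} with $\tau$ in place of $\tau_r$, and let $g$ be the corresponding gap length. The threshold $s_N=N\rho_V\,g$ satisfies Eq.~\eqref{thr}, and $\tau_r\le\tau$ holds exactly if $X_N<r$. Put $h=\rho_V/\rho_I-1$. Equation~\eqref{dyson} gives, uniformly on $I$,
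\[
 p_\beta(s_N)=(1+o(1))\frac{\sqrt\beta\,\pi}{4}\,c_\beta\,[t(1+h)]^{7/8}\exp\Big[-\frac{t^2(1+h)^2}{4}-\frac{\vartheta_\beta\,t(1+h)}{2}\Big].
\]
By Eq.~\eqref{flat} and Laplace's method, the left hand side of Eq.~\eqref{mu} is asymptotic to
\[
 N\rho_I\frac{\sqrt\beta\,\pi}{4}\,c_\beta\,t^{7/8}\,e^{1/4-(t+\vartheta_\beta)^2/4}\,\Lambda\,\Gamma(1+1/q)\Big(\frac2{t^2}\Big)^{1/q}.
\]
Our choice of $t$ makes this expression tend to $e^{-\tau}$. Theorem~\ref{th2}, or Corollary~\ref{cor1} for non-Gaussian $V$, concludes the proof.
\end{proof}

For the Gaussian ensembles let $I=[\lambda_-,\lambda_+]$ and $\lambda_*=\max(|\lambda_-|,|\lambda_+|)$. Put $\nu=2$ if $\lambda_-=-\lambda_+$ and $\nu=1$ otherwise. Then $q=1$ and $\Lambda=\nu(4-\lambda_*^2)/\lambda_*$, and Eq.~\eqref{gumbel} becomes
\begin{align}
 \text{GOE:}\quad g_r&=\frac{4}{N\sqrt{4-\lambda_*^2}}\left[2\sqrt{\log N}-1+\frac{\tau_r-\frac9{16}\log\log N+\log(2^{-17/6}B_*)}{\sqrt{\log N}}\right],\\
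 \text{GSE:}\quad g_r&=\frac{2}{N\sqrt{4-\lambda_*^2}}\left[2\sqrt{\log N}+1+\frac{\tau_r-\frac9{16}\log\log N+\log(2^{-10/3}B_*)}{\sqrt{\log N}}\right],
\end{align}
with
\begin{equation}
 B_*=\nu\,\frac{(4-\lambda_*^2)^{3/2}}{\lambda_*}\,\exp\Big[\frac14+\frac32\zeta'(-1)\Big].
\end{equation}
These two formulas do not rely on the coupling~\eqref{coupling}.

\section{Remarks and conclusions}\label{sec5}

We have determined the limit law of the largest bulk spacings in the orthogonal and in the unitary-symplectic class. To leading order the largest gap is $4\sqrt{\log N}/(\pi\sqrt\beta)$ local mean spacings, which for $\beta=2$ is the value found in Ref.~\cite{BB}. The next term is absent from the unitary results \cite{FW,Cha}. It equals $-2/\pi$ mean spacings for $\beta=1$ and $+1/\pi$ for $\beta=4$. It is much larger than the fluctuations, which are of order $1/\sqrt{\log N}$.

The two classes differ only in the boundary functionals~\eqref{L4} and \eqref{L1}, and this is why a single argument treats both. The kernel $T$ does not decay at large distances. The independence of distant gaps comes instead from the triangular form of the determinant over the endpoints.

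The GOE formula supplies the reference law which was missing for the comparison theorems \cite{LLM,Bou} on real symmetric Wigner matrices. We refer to those works for their hypotheses. We have not treated several cuts, gaps near the spectral edge or the circular ensembles. For general $\beta$ the starting point~\eqref{pf} is not available.

\appendix

\section{Details of the calculations}\label{app}

We derive Eq.~\eqref{kern} in Appendix~\ref{app1} and Eq.~\eqref{res} in Appendix~\ref{app2}. All points lie in a region $|x|\le(1-c)\sqrt{2m}$ with fixed $c>0$.

\subsection{The kernels}\label{app1}

\emph{Hermite functions.} We have
\begin{equation}\label{ladder}
 \varphi_j'=\sqrt{j/2}\,\varphi_{j-1}-\sqrt{(j+1)/2}\,\varphi_{j+1},\qquad\varphi_m''=-p^2\varphi_m,\qquad p(x)=\sqrt{2m+1-x^2}.
\end{equation}
Put $\theta(x)=\int_0^xp-m\pi/2$. The Liouville--Green approximation \cite[Ch.~6]{Olv}, with the initial values at $x=0$ evaluated by Stirling's formula, gives
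\begin{equation}\label{LG}
 \varphi_m=\sqrt{\frac{2}{\pi p}}\,\big[\cos\theta+O(m^{-1})\big],\qquad\varphi_m'=-\sqrt{\frac{2p}{\pi}}\,\big[\sin\theta+O(m^{-1})\big].
\end{equation}
Writing $\varphi_m=-\varphi_m''/p^2$ and integrating by parts, we find
\begin{equation}\label{int}
 \int_x^y\varphi_m=O(m^{-3/4}).
\end{equation}
For both values of $\beta$ one has $p=\pi U'\,(1+O(m^{-1}))$.

\emph{The kernel $K$.} The Christoffel--Darboux formula can be written as
\begin{equation}\label{CD}
 K(x,y)=\frac{Q(x,y)}{2(x-y)}-\frac12\varphi_m(x)\varphi_m(y),\qquad Q(x,y)=\varphi_m(x)\varphi_m'(y)-\varphi_m'(x)\varphi_m(y).
\end{equation}
We claim that
\begin{equation}\label{Q}
 Q(x,y)=\frac2\pi\sin[\theta(x)-\theta(y)]+O\big(m^{-1/2}|x-y|\big).
\end{equation}
For $|x-y|\ge m^{-1/2}$ this follows from Eq.~\eqref{LG} and $p(x)/p(y)=1+O(m^{-1/2}|x-y|)$. For $|x-y|\le m^{-1/2}$ we use $Q(x,x)=0$ and integrate
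\[
 \partial_yQ=-p(y)^2\varphi_m(x)\varphi_m(y)-\varphi_m'(x)\varphi_m'(y)=-\frac2\pi\,p(y)\cos[\theta(x)-\theta(y)]+O(m^{-1/2}).
\]
Replacing $\theta$ by $\pi U$ in Eq.~\eqref{Q} causes an error of the same order. Moreover,
\[
 \frac1{x-y}=\frac{U'(y)}{U(x)-U(y)}+O(m^{-1/2}).
\]
With $r=U(y)-U(x)$ we conclude that
\begin{equation}\label{Ksinc}
 K(x,y)=U'(y)\sinc r+O(m^{-1/2}).
\end{equation}

For $|x-y|\le1$, integration of this formula yields
\begin{equation}\label{Kint}
 \int_x^yK(x,v)\,dv=\int_0^r\sinc v\,dv+O(m^{-1/2}).
\end{equation}
This remains true for $|x-y|>1$. On the range $|v-x|\ge1$ the function $1/(x-v)$ is monotone and bounded by one. By the second mean value theorem and Eqs.~\eqref{LG}--\eqref{CD}, this range contributes $O(m^{-1/2})$ on the left. It contributes $O(m^{-1/2})$ on the right as well, because there the argument of $\sinc$ is at least of order $\sqrt m$.

\emph{The kernels $S$ and $T$.} In both classes $S(x,\cdot)\in\HH_{m+1}$ and $\HH_m\subset\VV$. For $G\in\HH_m$, Eq.~\eqref{repr} reads $\int S(x,y)G(y)\,dy=G(x)$. This gives the classical rank one structure \cite{Mehta,Wid}
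\begin{equation}\label{rank1}
 S(x,y)=K(x,y)+b(x)\varphi_m(y).
\end{equation}
We show that $b=O(m^{1/4})$.

Let $m$ be even, and put $\gamma_j=\int\varphi_j$ and $\kappa(x)=\int K(x,y)\,dy=\sum_{j<m}\gamma_j\varphi_j(x)$. For $\beta=4$ we have $\int S(x,y)\,dy=0$, because $T(x,\cdot)$ decays. For $\beta=1$, Eq.~\eqref{repr} with $G=1$ gives $\int S(x,y)\,dy=1$. So $b=-\kappa/\gamma_m$ or $b=(1-\kappa)/\gamma_m$, respectively. The $\gamma_j$ vanish for odd $j$, and
\[
 \gamma_{2j}=\sqrt{2\pi}\,|\varphi_{2j}(0)|,\qquad\gamma_{2j}\,\varphi_{2j}(0)=(-1)^j\sqrt2\binom{2j}{j}4^{-j}.
\]
Thus $\gamma_m$ is of order $m^{-1/4}$, and $\kappa(0)$ is an alternating sum of decreasing terms, so that $|\kappa(0)|\le\sqrt2$. Equation~\eqref{ladder} implies $\sqrt j\,\gamma_{j-1}=\sqrt{j+1}\,\gamma_{j+1}$. The sum for $\kappa'$ therefore telescopes to $\kappa'=-\sqrt{m/2}\,\gamma_m\varphi_{m-1}$. By Eq.~\eqref{int} we obtain $\kappa=O(1)$, and hence $b=O(m^{1/4})$.

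Let $m$ be odd, so that $\beta=1$ and $N$ is even. We choose $G=\varepsilon\varphi_{m-1}=\int_0^x\varphi_{m-1}$ in Eq.~\eqref{repr}. This odd function is orthogonal to all even $\varphi_j$. For odd $j$, Eq.~\eqref{ladder} shows that $\varepsilon\varphi_j\in\HH_j$, with coefficient $-\sqrt{2/j}$ in front of $\varphi_{j-1}$. Since $\varepsilon$ is antisymmetric, $G$ is orthogonal to $\HH_m$ and $\int\varphi_mG=\sqrt{2/m}$. It follows that $b=\sqrt{m/2}\,G=O(m^{-1/4})$.

In all cases the last term in Eq.~\eqref{rank1} is $O(1)$, while $U'$ is of order $\sqrt m$. By Eq.~\eqref{int}, its integral over $y$ is $O(m^{-1/2})$. Antisymmetry gives $T(x,y)=\int_x^yS(x,v)\,dv$. Equations~\eqref{Ksinc} and \eqref{Kint} now yield Eq.~\eqref{kern}.

\subsection{The inverse of $1-K_\Omega$}\label{app2}

Since $U'/\sqrt m$ is bounded from above and from below, it is enough to bound $(1-K_\Omega)^{-1}$ on $L^2(\Omega,dx)$. The largest eigenvalue of $K_\Omega$ is the maximum of $\int_\Omega F^2$ over normalized $F\in\HH_m$. We put $f(y)=m^{-1/4}F(y/\sqrt m)$. In the variable $y$ the total length of $\Omega$ is at most some $R\ge1$ with $R=O(L)$. We have to show that
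\begin{equation}
 \omega=\int_{\mathbb R\setminus\Omega}f^2\ge e^{-CR}.
\end{equation}

Differentiation maps $\HH_j$ to $\HH_{j+1}$. Its norm there is at most $\sqrt{2j}$, because $-\partial_x^2+x^2\le2j$ on $\HH_j$. Hence $\|f^{(n)}\|_2\le2^n$ for $n\le m$. The inequality $\sup|h|^2\le\|h\|_2\|h'\|_2$ then gives $\sup|f^{(n)}|\le2^{n+1}$ for $n<m$.

We may assume $\omega\le1/2$. Then $|f(y_0)|\ge(2R)^{-1/2}$ at some point $y_0\in\Omega$. Let $Y=[y_0-R,y_0+R]$. The set $Y\setminus\Omega$ has measure at least $R$. By Chebyshev's inequality it contains a set $Y'$ of measure at least $R/2$ on which $|f|\le\sqrt{2\omega}$.

Let $P$ be the Taylor polynomial of $f$ at $y_0$ of degree $n-1$, with $n=\lceil128eR\rceil$. On $Y$ we have
\[
 |f-P|\le\frac{2^{n+1}R^n}{n!}\le2\Big(\frac{2eR}{n}\Big)^n\le2\cdot64^{-n}.
\]
The Remez inequality \cite{BE} states that $\sup_Y|P|\le(4|Y|/|Y'|)^{\deg P}\sup_{Y'}|P|$. Therefore
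\begin{equation}
 (2R)^{-1/2}\le|P(y_0)|\le16^n\sqrt{2\omega}+2\cdot4^{-n}.
\end{equation}
The last term is less than half of the left hand side. We obtain $\omega\ge256^{-n}/(16R)\ge e^{-CR}$, which proves Eq.~\eqref{res}.

\end{document}
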